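\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\med}{med}

\title{Simple Polylogarithmic Sketches for Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cluster $n$ points of $\ell_p^d$ around $k$ centers, and charge each point the $p$-th power of its distance to the nearest center. For $p\in[1,2]$, Charikar and Waingarten showed that $\poly(\log(nd),k,1/\eps)$ bits suffice to estimate the optimal cost within a factor $1\pm\eps$, both on a stream and with distributed memory. We give a short proof of these results and of the linear sketch behind them. To sketch one cluster, we randomly rescale the rows and columns of the data matrix. The cost becomes a Lipschitz function on $\ell_\infty$, which we evaluate from a CountSketch. To handle $k$ clusters, we repeatedly replace a closest pair of points by a random one of the two. The proof needs no sampling sketch, coreset theorem or pseudorandom generator for bounded space.
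\end{abstract}

\tableofcontents

\section{Introduction}

Why should a summary too small to hold even one data point reveal how well the data can be clustered? Charikar and Waingarten~\cite{CW22} proved that such summaries exist. The purpose of this paper is to give an elementary explanation.

Fix $p\in[1,2]$. For a finite multiset $P$ in $\R^d$ and a set of centers $C\subset\R^d$, let
\[
\cost(P,C)=\sum_{x\in P}\min_{c\in C}\|x-c\|_p^p,\qquad
\opt(P)=\min_{|C|\le k}\cost(P,C),\qquad
\med(P)=\min_{c\in\R^d}\cost(P,\{c\}).
\]
We call $\opt(P)$ the $(k,p)$-clustering cost and $\med(P)$ the $\ell_p^p$-median cost. When counting bits we assume, as in~\cite{CW22}, that the $n$ input points have integer coordinates of $O(\log(nd))$ bits. To reach polylogarithmic space, one must shrink both the number of points and their dimension. We first recall the relevant work on each task.

\paragraph{Coresets.} A coreset is a small weighted set that stands in for $P$. Huang and Vishnoi~\cite{HV20} construct coresets in $\ell_p$ whose size depends on neither $n$ nor $d$. The algorithm of~\cite{CW22} uses their construction, after inspecting it to see that it can run on approximate distances. We draw on an older method: pair up the points and keep a random member of each pair. Phillips~\cite{P13} uses pairs of nearby points in this way for kernel densities. Hierarchies of halving buffers are standard for streaming quantiles~\cite{MP80,KLL16}, and Karnin and Liberty~\cite{KL19} extend them to general coresets. We also use the idea behind weak coresets~\cite{FMS07}, that it is enough to preserve a finite family of candidate solutions.

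\paragraph{Dimension Reduction and Sketching.} For $p=2$, a random projection preserves the clustering cost~\cite{MMR19}. For $p<2$, distances can still be sketched~\cite{I06}, but the minimization over centers needs a further argument. The technique closest to ours is the precision sampling of Andoni, Krauthgamer and Onak~\cite{AKO11}. They multiply coordinates by $u^{-1/p}$ for random $u$, apply CountSketch~\cite{CCF04}, and thereby estimate $\ell_p$ norms and cascaded norms. Andoni~\cite{A17} views such a scaling as an embedding into $\ell_\infty$. We read off a norm from an order statistic of the scaled vector, which is essentially the threshold of priority sampling~\cite{DLT07}.

\subsection{Our results}

We give new proofs of the three main theorems of~\cite{CW22}. In each, $p\in[1,2]$, $\eps\in(0,1)$, and $P$ consists of $n$ points of $\R^d$.

\begin{theorem}[Clustering Cost on a Stream]\label{thm:stream}
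One pass over an insertion-only stream of the points of $P$, with $\poly(\log(nd),k,1/\eps)$ bits of memory, suffices to output $(1\pm\eps)\opt(P)$ with probability at least $0.9$.
\end{theorem}

\begin{theorem}[Clustering Cost with Distributed Memory]\label{thm:dist}
Let $P$ be split arbitrarily among $m$ machines with public coins. After receiving $\poly(\log(nd),k,1/\eps)$ bits from each machine, a coordinator can output $(1\pm\eps)\opt(P)$ with probability at least $0.9$.\footnote{The displayed theorem in~\cite{CW22} has $\log(md)$, while the sentence introducing it has $\log(nd)$. We follow the latter, since some dependence on $n$ is necessary. For $m=d=k=p=1$, an input of $s\le n/2$ ones and $n-s$ zeros has cost $s$, so the message must distinguish $\Omega(\log n)$ values of $s$.}
\end{theorem}

\begin{theorem}[Linear Sketch for the Median Cost]\label{thm:median}
From $\poly(\log(nd),1/\eps)$ random, data-oblivious linear measurements of the coordinates of $P$, one can output $(1\pm\eps)\med(P)$ with probability at least $0.9$.
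\end{theorem}

Some comments on the proofs:
\begin{itemize}
\item The only outside results they use are tail bounds: those of Markov, Chebyshev and Hoeffding, and the standard bound~\eqref{eq:BR} for limited independence.
\item The space bounds include the random bits and the working memory of the decoder.
\item We do not optimize the polynomials. As in~\cite{CW22}, the last step tries every partition of a small set, which takes time exponential in the size of that set.
\end{itemize}

\subsection{Technical Overview}

Make $K$ copies of each coordinate of a vector $v$, and multiply each copy by $u^{-1/p}$ for its own uniform $u\in(0,1]$. About $K$ of the resulting numbers exceed $\|v\|_p$ in magnitude, so the $K$-th largest magnitude estimates $\|v\|_p$. Now let $X$ be the matrix whose rows are the points, and let $X_1,\dots,X_d$ be its columns. Since each coordinate of the center can be optimized separately,
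\begin{equation}\label{eq:split}
\med(X)^{1/p}=\Big\|\big(\min_{c\in\R}\|X_j-c\one\|_p\big)_{j\in[d]}\Big\|_p .
\end{equation}
We apply the observation to both norms in~\eqref{eq:split}. The right side becomes an order statistic of minima of order statistics of a rescaled matrix $Y$. Such an expression moves by at most $\gamma$ when every entry of $Y$ moves by at most $\gamma$. It is therefore enough to know $Y$ up to a small entrywise error, which is what CountSketch provides.

For $k$ clusters, we start from the pigeonhole principle. If $M\gg k$ points have cost $W$ for some $k$ centers, then their closest pair satisfies $\|x-y\|_p^p=O(W/M)$. Dropping a random one of $x,y$ and doubling the other is then an unbiased change of small variance, whatever the centers are. Hoeffding's inequality controls the total change for fixed centers, and only $n^{O(k/\eps^2)}$ choices of centers matter.

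\begin{remark}[Comparison to~\cite{CW22}]
The original proof, which is the only earlier one we know, estimates~\eqref{eq:split} by importance sampling. It must identify a sampled column, control the distribution of that column, and recover two sketches attached to it from a further sketch. It then appeals to Nisan's generator and to the coreset algorithm of~\cite{HV20}. Our decoder never has to identify a column, so one Lipschitz bound accounts for all the recovery error. Lemmas~\ref{lem:cand} and~\ref{lem:halve} replace the coreset theorem. From~\cite{CW22} we keep the identity~\eqref{eq:split}, the centering of the points, and the final search over partitions.
\end{remark}

Throughout, we assume $n\ge2$ and $\eps\le1/100$. We prove accuracy $1\pm O(\eps)$, which suffices after rescaling $\eps$. All matrix norms are entrywise.

\section{Sketching the Cost of One Cluster}

\subsection{The Main Lemma}

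We prove Theorem~\ref{thm:median} in a product form, which will let us sketch each point before knowing its cluster or its weight.

\begin{theorem}\label{thm:product}
For $n,d\in\mathbb{N}$ and $\delta\in(0,1/2)$, there are $t=\poly(\log(nd),1/\eps,\log(1/\delta))$ and random matrices $R\in\R^{t\times d}$ and $L_N\in\R^{t\times N}$, for $N\in[n]$, with the following property. For every $N\le n$ and $X\in\R^{N\times d}$, a decoder given $N$, the random seed and $L_NXR^\top$ outputs $(1\pm\eps)\med(X)$ with probability at least $1-\delta$.
\end{theorem}

Let $J=I-\frac1N\one\one^\top$ be the $N\times N$ matrix that subtracts the mean.

\begin{lemma}[Main Lemma]\label{lem:main}
There are $K,\Lambda=\poly(\log(nd),1/\eps)$ and a random $F\in\R^{dK\times d}$ such that, for each $N\le n$, there are a random $E\in\R^{NK\times N}$ and a function $\Phi\colon\R^{NK\times dK}\to\R_{\ge0}$, determined by $E$, satisfying the following.
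\begin{itemize}
\item For all $Y,Y'$, we have $|\Phi(Y)-\Phi(Y')|\le\|Y-Y'\|_\infty$.
\item Fix $X\in\R^{N\times d}$, and put $\mu=\med(X)^{1/p}$ and $Y=EJXF^\top$. With probability at least $0.97$,
\[
\Phi(Y)=(1\pm8\eps)\mu\qquad\text{and}\qquad\|Y\|_2\le\Lambda\mu .
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:product} assuming Lemma~\ref{lem:main}]
We apply CountSketch~\cite{CCF04} on both sides of $Y$. Let $B$ be the least power of two with $B\ge(2\Lambda/\eps)^2$. Let $A$ be a $B\times NK$ matrix whose $i$-th column has one nonzero entry, a uniform sign $\sigma(i)$ in a uniform row $\beta(i)$. The values of $\sigma$ are pairwise independent, as are those of $\beta$, and $\sigma$ is independent of $\beta$. Let $A'$ be an independent $B\times dK$ matrix of the same kind.

From $AYA'^\top$ we can compute $GYG'$, where $G=A^\top A$ and $G'=A'^\top A'$. We have $G_{ii}=1$, $\Ex G_{ia}^2=1/B$ for $a\ne i$, and $\Ex G_{ia}G_{ia'}=0$ for $a\ne a'$. The same holds for the symmetric matrix $G'$. So for fixed $Y$,
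\[
\Ex\big((GYG')_{ij}-Y_{ij}\big)^2
=\Ex\Big(\sum_{(a,b)\ne(i,j)}G_{ia}G'_{jb}Y_{ab}\Big)^2\le\frac{\|Y\|_2^2}{B}.
\]
Suppose that the event of Lemma~\ref{lem:main} holds. By Chebyshev's inequality, each entry of $GYG'$ is within $\eps\mu$ of the corresponding entry of $Y$ with probability at least $3/4$. Let $\widehat Y$ be the entrywise median over $O(\log(ndK))$ independent pairs $(A,A')$. By Hoeffding's inequality and a union bound, $\|\widehat Y-Y\|_\infty\le\eps\mu$ with probability at least $0.99$. In that case $\Phi(\widehat Y)=(1\pm9\eps)\mu$.

The decoder outputs the median of $\Phi(\widehat Y)^p$ over $O(\log(1/\delta))$ independent repetitions of the whole construction. Let $L_N$ stack all the matrices $AEJ$, and let $R$ stack all the matrices $A'F$. The matrices $AYA'^\top$ that the decoder needs are the diagonal blocks of $L_NXR^\top$.
\end{proof}

\subsection{Norms as Order Statistics}

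We use the following bound of Bellare and Rompel~\cite{BR94}. If $\tau\ge4$ is even and $Z$ is a sum of $\tau$-wise independent random variables in $[0,1]$, then for $a>0$,
\begin{equation}\label{eq:BR}
\Pr\big[|Z-\Ex Z|\ge a\big]\le8\Big(\frac{\tau\Ex Z+\tau^2}{a^2}\Big)^{\tau/2}.
\end{equation}

Let $q$ be the least power of two with $q\ge nd/\eps$, and set $\tau=6\log_2q$ and $K=\lceil12\tau/\eps^2\rceil$. For $N\le\max(n,d)$, a \emph{random scaling} of $\R^N$ is the linear map $E\colon\R^N\to\R^{N K}$ given by
\[
(Ev)_{is}=\omega_{is}v_i\qquad(i\in[N],\ s\in[K]).
\]
Here $\omega_{is}$ is $u_{is}^{-1/p}$ rounded down to a multiple of $1/q$, and the $u_{is}$ are $\tau$-wise independent and uniform in $\{1/q,2/q,\dots,1\}$. All we need from the rounding is that
\[
(1-\eps)u_{is}^{-1/p}\le\omega_{is}\le u_{is}^{-1/p}\qquad\text{and}\qquad1\le\omega_{is}\le q .
\]
Since $\Ex[1/u_{is}]$ is the harmonic number $H=\sum_{a=1}^q1/a=O(\log q)$, we have
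\begin{equation}\label{eq:moment}
\Ex\|Ev\|_p^p\le KH\|v\|_p^p .
\end{equation}
Let $Q(z)$ denote the $K$-th largest absolute value of an entry of $z$. Note that $Q(\lambda z)=|\lambda|Q(z)$ and $|Q(z)-Q(z')|\le\|z-z'\|_\infty$.

\begin{lemma}\label{lem:order}
Fix $v\in\R^N$, and let $E$ be a random scaling.
\begin{itemize}
\item[(a)] With probability at least $1-q^{-5}$, we have $Q(Ev)=(1\pm3\eps)\|v\|_p$.
\item[(b)] With probability at least $1-q^{-2}$, we have $\min_{c}Q(E(v-c\one))=(1\pm4\eps)\min_{c}\|v-c\one\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $\|v\|_p=1$. Let $Z_\theta$ count the pairs $(i,s)$ with $u_{is}\le\theta|v_i|^p$, or equivalently $u_{is}^{-1/p}|v_i|\ge\theta^{-1/p}$. It suffices to show that
\[
Z_{1-\eps}<K\le Z_{1+2\eps},
\]
because then $(1-\eps)(1+2\eps)^{-1/p}\le Q(Ev)\le(1-\eps)^{-1/p}$.

We have $\Ex Z_{1-\eps}\le(1-\eps)K$. If $(1+2\eps)|v_i|^p\ge1$ for some $i$, then $Z_{1+2\eps}\ge K$ with certainty. Otherwise,
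\[
(1+\eps)K\le(1+2\eps-N/q)K\le\Ex Z_{1+2\eps}\le2K .
\]
So either inequality can fail only if a count with mean at most $2K$ deviates from its mean by at least $\eps K$. By~\eqref{eq:BR} and $\tau\le K$, the total failure probability is at most $16\big(3\tau/(\eps^2K)\big)^{\tau/2}\le16\cdot2^{-\tau}\le q^{-5}$.

(b) Translate $v$ by a multiple of $\one$ so that $c=0$ minimizes $\|v-c\one\|_p$. The case $v=0$ is trivial, so scale to make $\|v\|_p=1$. With probability at least $1-q^{-2}$, part (a) holds for $v-c\one$ at each of the $4q^2+1$ multiples $c$ of $q^{-2}$ in $[-2,2]$. Write $f(c)=Q(E(v-c\one))$. Then $f(0)\le1+3\eps$, and $f\ge1-3\eps$ on this grid. Since $f$ is $q$-Lipschitz, $f\ge1-4\eps$ on all of $[-2,2]$. For $|c|>2$, every entry of $E(v-c\one)$ has magnitude at least $1$, so $f(c)\ge1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Let $E$ and $F$ be independent random scalings of $\R^N$ and $\R^d$. For a matrix $Y$ with columns $Y_{js}$, where $j\in[d]$ and $s\in[K]$, define
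\[
\Phi(Y)=Q\Big(\big(\min_{c\in\R}Q(Y_{js}-c\,E\one)\big)_{j,s}\Big).
\]
It is $1$-Lipschitz in $\ell_\infty$ because $Q$ is, and taking a minimum preserves this property.

Let $V=JX$, with columns $V_j$. Put $\mu_j=\min_c\|X_j-c\one\|_p=\min_c\|V_j-c\one\|_p$, so that $\mu^p=\sum_j\mu_j^p$ by~\eqref{eq:split}. Put also $g_j=\min_cQ(E(V_j-c\one))$. Column $(j,s)$ of $Y=EVF^\top$ is $EV_j$ times the $(j,s)$-th multiplier of $F$. Hence, by homogeneity,
\[
\Phi(Y)=Q(Fg).
\]
By Lemma~\ref{lem:order}(b), with probability at least $1-d/q^2\ge0.99$ we have $g_j=(1\pm4\eps)\mu_j$ for all $j$, and so $\|g\|_p=(1\pm4\eps)\mu$. The vector $g$ is independent of $F$, so Lemma~\ref{lem:order}(a) gives $Q(Fg)=(1\pm3\eps)\|g\|_p$ with probability at least $0.99$. Together, these give $\Phi(Y)=(1\pm8\eps)\mu$.

It remains to bound $\|Y\|_2$. Replacing the entries of a vector by their mean does not increase its $\ell_p$ norm, so $\|V_j\|_p=\|J(X_j-c\one)\|_p\le2\|X_j-c\one\|_p$ for every $c$. Thus $\|V\|_p\le2\mu$. Applying~\eqref{eq:moment} twice gives $\Ex\|Y\|_p^p\le(KH)^2(2\mu)^p$. By Markov's inequality and $1\le p\le2$, with probability at least $0.99$,
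\[
\|Y\|_2\le\|Y\|_p\le200(KH)^2\mu .
\]
We take $\Lambda=200(KH)^2$.\qed

\subsection{Counting the bits}\label{sec:bits}

Each family of random variables above is pairwise or $\tau$-wise independent, and uniform on a set whose size is a power of two. It can therefore be generated by a random polynomial of degree less than $\tau$ over a field of characteristic two and size $\poly(nd/\eps)$. The families for $N<n$ are restrictions of those for $N=n$. So the seed has $\poly(\log(nd),1/\eps,\log(1/\delta))$ bits. The entries of $Rx$ and $L_NXR^\top$ are rationals with denominators $q$ and $Nq^2$, and have $O(\log(nd/\eps))$ bits.

The decoder also runs in small space. It recomputes entries of $L_N$, $R$ and $\widehat Y$ when it needs them, and evaluates $Q$ by keeping the $K$ largest values seen. The function $c\mapsto Q(z-cE\one)$ is piecewise linear with nonzero slopes. Its minimum is thus attained where two of the lines $\pm(z_a-c(E\one)_a)$ cross, and the decoder tries the crossings one at a time.

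\begin{remark}[Measurements independent of $n$]
Section~2 of~\cite{CW22} also states a version of Theorem~\ref{thm:median} in which the number of real measurements does not depend on $n$. We do not need it, but the same proof gives it. Define $F$ using only $q\ge d/\eps$. Following~\cite{I06}, let $E$ have $K_0=O(\eps^{-2}\log(d/\eps))$ rows of independent copies of a symmetric $p$-stable variable $\xi$, scaled so that $|\xi|$ has median $1$. Replace the inner $Q$ by the median absolute value.

Two properties of $E$ must be checked. First, the pairs $((Ev)_a,(E\one)_a)$ are i.i.d.\ in the plane, where strips have bounded VC dimension, and $|\xi|$ has a continuous positive density near $1$. By uniform convergence, with probability $1-1/(100d)$ the median absolute entry of $E(v-c\one)$ is $(1\pm\eps)\|v-c\one\|_p$ for all $c$. Second, $\Pr[|\xi|^p>\lambda]=O(1/\lambda)$. Truncating at $\lambda=O(dK_0)$ and applying Markov's inequality gives $\|EV\|_p^p=O(K_0\log(dK_0))\|V\|_p^p$ with probability $0.99$. Now neither $\Lambda$ nor the dimensions of $Y$ depend on $n$.
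\end{remark}

\section{Streaming and Distributed Clustering Costs}

\subsection{Preliminaries: A Small Set of Candidate Centers}

Let $D(x,y)=\|x-y\|_p^{p/2}$, so that $\cost(S,C)=\sum_{x\in S}D(x,C)^2$. As Schoenberg~\cite{S38} showed, there is a map $\phi$ into a Hilbert space with $\|\phi(x)-\phi(y)\|=D(x,y)$. In particular, $D$ is a metric. For $p=2$, the map is the identity. For $p<2$, take $\phi(x)$ to be a suitable constant times the function
\[
(j,t)\mapsto(e^{\mathrm{i}tx_j}-1)\,|t|^{-(1+p)/2}\qquad\text{in }L_2([d]\times\R).
\]
This works because $\int_\R|e^{\mathrm{i}st}-1|^2|t|^{-1-p}\,dt$ is finite and, by substitution, proportional to $|s|^p$.

The next lemma is the sampling argument of Inaba, Katoh and Imai~\cite{IKI94}, with centers confined to the image of $\phi$. Carmel and Krauthgamer~\cite{CK26} recently analyzed uniform sampling for such constrained centers, also by way of Schoenberg's embedding. We include the short proof.

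\begin{lemma}[Candidate Centers]\label{lem:cand}
Let $r=\lceil1/\eps^2\rceil$. For any $n$ points $P$, there is a family $\mathcal{C}$ of at most $n^{rk}$ sets, each of at most $k$ centers, such that every finite multiset $S$ with elements from $P$ satisfies
\[
\min_{C\in\mathcal{C}}\cost(S,C)\le(1+2\eps)^2\opt(S).
\]
\end{lemma}

\begin{proof}
For each $r$-tuple $T$ of points of $P$, fix an optimal single center $c_T\in\R^d$. Let $\mathcal{C}$ consist of all sets $\{c_{T_1},\dots,c_{T_k}\}$. By treating each optimal cluster of $S$ separately, we may assume $k=1$.

Let $\bar S$ be the mean of $\phi(x)$ over $x\in S$, and let $\sigma^2$ be the mean of $\|\phi(x)-\bar S\|^2$. For every $c\in\R^d$,
\begin{equation}\label{eq:var}
\cost(S,\{c\})/|S|=\sigma^2+\|\phi(c)-\bar S\|^2 .
\end{equation}
The same identity for $T$ shows that $c_T$ minimizes $\|\phi(c)-\bar T\|$. If $T$ consists of $r$ independent uniform samples from $S$, then $\Ex\|\bar T-\bar S\|^2=\sigma^2/r$. So some $T$ has $\|\bar T-\bar S\|\le\eps\sigma$. Let $c^*$ be optimal for $S$, and put $b=\|\phi(c^*)-\bar S\|$. Then
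\[
\|\phi(c_T)-\bar S\|\le\|\phi(c_T)-\bar T\|+\eps\sigma\le\|\phi(c^*)-\bar T\|+\eps\sigma\le b+2\eps\sigma .
\]
Since $\sigma^2+(b+2\eps\sigma)^2\le(1+2\eps)^2(\sigma^2+b^2)$, the lemma follows from~\eqref{eq:var}.
\end{proof}

\subsection{Halving by Closest Pairs}

Suppose we have fixed estimates $\rho(x,y)=(1\pm\frac13)D(x,y)^2$ for all $x,y\in P$. Repeated input points are treated as distinct items. We keep a buffer at each level $\ell=0,1,2,\dots$, and a point at level $\ell$ has weight $2^\ell$. Fix a capacity $M>2k$.

\begin{quote}
\textsc{Insert}$(x,\ell)$: Add $x$ to buffer $\ell$. If this buffer now holds $M$ points, remove the pair with the smallest $\rho$, breaking ties by a fixed rule. Toss a fair coin to choose one member $z$ of the pair, and call \textsc{Insert}$(z,\ell+1)$.
\end{quote}

On a stream, each point is inserted at level $0$. With distributed memory, each machine does this with its own points and buffers, and sends the final contents to the coordinator. The coordinator inserts the received points into its own buffers at the levels they had, lowest level first.

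In both cases, let $S$ be the multiset held at the end, with weights as multiplicities. Total weight is conserved, so $|S|=n$ and no point reaches level $h=\lfloor\log_2n\rfloor+1$. Hence no party ever holds more than $hM$ points.

\begin{lemma}[Halving]\label{lem:halve}
Fix a set $C$ of at most $k$ centers. In both settings, $\cost(S,C)=(1\pm2\eps)\cost(P,C)$ with probability at least $1-2h\exp\big(-\eps^2M/(64h^2)\big)$.
\end{lemma}

\begin{proof}
Put $f(x)=D(x,C)^2$. Let $W_\ell$ be the sum of $f$ over the points that ever reach level $\ell$, each counted once. Let $U_\ell$ be the sum over those that remain at level $\ell$ at the end.

Fix $\ell$, and condition on the coins of all buffers at lower levels. Both members of a pair leave their buffer whichever way the coin falls. So the conditioning determines the sequence of arrivals at every buffer of level $\ell$, the value $W_\ell$, and the pairs removed at level $\ell$. These pairs are disjoint, and
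\begin{equation}\label{eq:signs}
2W_{\ell+1}+U_\ell-W_\ell=\sum_{\text{pairs }\{x,y\}}\pm\big(f(x)-f(y)\big),
\end{equation}
with independent uniform signs.

In a full buffer at level $\ell$, at least $M/2>k$ points have $f\le2W_\ell/M$. Two of them share a nearest center, so they satisfy $D^2\le8W_\ell/M$. The removed pair minimizes $D^2$ up to a factor of $2$, and therefore $D(x,y)^2\le16W_\ell/M$. By the triangle inequality,
\[
\big(f(x)-f(y)\big)^2\le D(x,y)^2\big(D(x,C)+D(y,C)\big)^2\le\frac{32W_\ell}{M}\big(f(x)+f(y)\big).
\]
The squares of the terms in~\eqref{eq:signs} thus sum to at most $32W_\ell^2/M$. By Hoeffding's inequality, \eqref{eq:signs} exceeds $\eps W_\ell/h$ in magnitude with probability at most $2\exp(-\eps^2M/(64h^2))$.

Suppose this happens at no level, and let $T_\ell=2^\ell W_\ell+\sum_{i<\ell}2^iU_i$. Then $T_{\ell+1}-T_\ell$ is $2^\ell$ times~\eqref{eq:signs}, so $T_{\ell+1}=(1\pm\eps/h)T_\ell$. The lemma follows, since $T_0=\cost(P,C)$ and $T_h=\cost(S,C)$.
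\end{proof}

\subsection{Proof of Theorems~\ref{thm:stream} and~\ref{thm:dist}}

Choose $M=O(k\eps^{-4}\log^3n)$ so that the failure probability in Lemma~\ref{lem:halve} is at most $n^{-rk}/100$. Draw two independent sketches from Theorem~\ref{thm:product}, using the public coins in the distributed setting:
\begin{itemize}
\item the first, with right matrix $R$, has accuracy $1/3$ and failure probability $n^{-2}/100$;
\item the second, with right matrix $R'$, has accuracy $\eps$ and failure probability $2^{-hM}/100$.
\end{itemize}
Run the halving procedure, storing each point $x$ only as $(Rx,R'x)$. By Section~\ref{sec:bits}, the memory and each message have $\poly(\log(nd),k,1/\eps)$ bits. If the rows of $X$ are $N\le n$ stored points, with repetitions allowed, then we know the rows of $XR^\top$ and can accumulate $L_NXR^\top$ one row at a time. The same holds for $R'$. So either sketch can be decoded on any multiset of at most $n$ stored points.

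The first sketch supplies $\rho$. The best center for two points is their midpoint, so $\med(\{x,y\})=2^{1-p}D(x,y)^2$. With probability at least $0.99$, the resulting estimates of $D^2$ are accurate for all ordered pairs in $P$. Fix such an outcome. By Lemma~\ref{lem:halve} and a union bound, with probability at least $0.99$ we have $\cost(S,C)=(1\pm2\eps)\cost(P,C)$ for all $C\in\mathcal{C}$. Lemma~\ref{lem:cand} applies to both $S$ and $P$, so
\[
\opt(S)=(1\pm O(\eps))\opt(P).
\]

Finally, $\opt(S)$ is the minimum of $\sum_i\med(S_i)$ over all partitions of the surviving points into at most $k$ parts $S_i$, where each point keeps its multiplicity. We enumerate these partitions, estimate each $\med(S_i)$ with the second sketch, and output the smallest sum. There are at most $2^{hM}$ possible parts, and they are independent of the second sketch. With probability at least $0.99$, all their estimates are therefore accurate. In total, the output is $(1\pm O(\eps))\opt(P)$ with probability at least $0.97$.\qed

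\end{document}
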